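\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,setspace}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\title{Packing partial Steiner systems and hypergraphs\\ beyond the local lemma bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setstretch{1.1}

\begin{abstract}
A collection of $k$-uniform hypergraphs of order $n$ \emph{packs} if its members can be placed on one $n$-set so that no two share an edge. The Lov\'{a}sz local lemma packs two such hypergraphs when the product of their maximum degrees is at most a small multiple of $n^{k-1}$. We prove that, for $k\geq 3$, this bound can be multiplied by $\log f$ if the corresponding products of codegrees are a factor $f$ below their natural scale. We also prove a companion result for packing many hypergraphs. Both results are best possible up to a constant factor, and both follow from a general theorem on permutations that avoid forbidden partial assignments. As a consequence, for fixed $k$, $t$ and $\lambda$ with $k\geq 2t-1$, the largest $r$ such that any $r$ partial $(n,k,t)_\lambda$-systems pack is $\Theta(n^{k-2t+1}\log n)$. For $k=2t-1$ we also close the logarithmic gap in Alon's answer to a question of Teirlinck. In particular, any $c\log n$ Steiner triple systems of order $n$ can be made pairwise disjoint by relabelling their points, and this fails if the constant $c$ is too large.
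\end{abstract}

\section{Introduction}

A \emph{$k$-graph of order $n$} is a set of $k$-subsets, called \emph{edges}, of an $n$-set of \emph{vertices}. For a $k$-graph $F$ and $1\leq j\leq k$, let $\Delta_j(F)$ be the largest number of edges of $F$ that contain a common $j$-set. We say that $k$-graphs $F_1,\ldots,F_r$ of order $n$ \emph{pack} if their vertex sets can be mapped bijectively to $\{1,\ldots,n\}$ so that no $k$-set is the image of edges of two different $F_i$.

Let $k>t\geq2$. A $k$-graph $F$ of order $n$ with $\Delta_t(F)\leq\lambda$ is a \emph{partial $(n,k,t)_\lambda$-system}, and its edges are called \emph{blocks}. (Repeated blocks make no difference to packing, so we disregard them.) Such a system satisfies
\begin{equation}\label{E:design}
\Delta_j(F)\leq \lambda n^{\max\{t-j,0\}}\qquad\text{for } 1\leq j\leq k.
\end{equation}
When $\lambda=1$ we speak of a \emph{partial $(n,k,t)$-Steiner system}, which is \emph{complete} if every $t$-set lies in a block. A complete system can exist only if $n$ is \emph{admissible}, meaning that $\binom{k-i}{t-i}$ divides $\binom{n-i}{t-i}$ for $0\leq i<t$. Complete systems with $(k,t)=(3,2)$ are \emph{Steiner triple systems}. All logarithms are natural.

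Several well-studied questions are questions about packing.
\begin{itemize}
\item
Let $C_\ell$ be the $k$-graph on $\mathbb{Z}_n$ whose edges are the $k$-sets that lie within $\ell$ cyclically consecutive vertices. A partial system has a \emph{cyclically $\ell$-good sequencing} precisely when it packs with $C_\ell$. Horsley and \'{O} Cath\'{a}in \cite{HorOCa} found such sequencings with $\ell=\Theta(n^{1/t})$ and suggested that their approach might extend to other settings.
\item
A $k$-graph contains a spanning copy of $F$ precisely when its complement packs with $F$. So the hypergraph versions of the Hajnal--Szemer\'{e}di and P\'{o}sa--Seymour problems \cite{DelHenLesPos,PavSanSte} are packing problems.
\item
Teirlinck asked when two partial designs can be made disjoint by relabelling their points (see \cite{Alo}). Here both hypergraphs are arbitrary, and both may have degrees that are powers of $n$.
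\end{itemize}

In this paper we ask which degree conditions force arbitrary hypergraphs to pack. Sauer and Spencer \cite{SauSpe} proved that two graphs of order $n$ pack if the product of their maximum degrees is less than $n/2$. Lu and Sz\'{e}kely \cite{LuSze}, using a form of the local lemma for permutations that goes back to Erd\H{o}s and Spencer \cite{ErdSpe}, obtained a hypergraph analogue. It shows that two $k$-graphs $F$ and $H$ pack if
\begin{equation}\label{E:LS}
\Delta_1(F)\Delta_1(H)\leq c_k\,n^{k-1}
\end{equation}
for a suitable constant $c_k>0$. This order cannot be improved in general. If $H$ is a disjoint union of $s$ cliques of order $n/s$, and $F$ is a clique of order $(k-1)s+1$ together with isolated vertices, then $\Delta_1(F)\Delta_1(H)=O(n^{k-1})$ but there is no packing. For random $k$-graphs with $k \geq 3$, on the other hand, Bollob\'{a}s, Janson and Scott \cite{BolJanSco} showed that the threshold is larger by a factor of order $\log n$.

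The same logarithm separates the known bounds for designs. Teirlinck \cite{Tei} proved that any two Steiner triple systems of the same order $n\geq7$ pack. Alon \cite{Alo} showed that, for $k\leq2t-2$ and large $n$, there are two partial $(n,k,t)$-Steiner systems that do not pack. For $k\geq2t-1$ he found a partial $(n,k,t)_{\lambda_1}$-system and a partial $(n,k,t)_{\lambda_2}$-system that do not pack and have $\lambda_1\lambda_2=O(n^{k-2t+1}\log n)$. By \eqref{E:design} and \eqref{E:LS}, every such pair has $\lambda_1\lambda_2=\Omega(n^{k-2t+1})$.

We show that the logarithm is gained whenever codegrees are small. To see what ``small'' should mean, prescribe the images of $j$ vertices of $F$ and map the other vertices to those of $H$ at random. The expected number of edges through these $j$ vertices that land on edges of $H$ is then $O(\Delta_j(F)\Delta_j(H)/n^{k-j})$. Condition \eqref{E:LS} makes this quantity a small constant for $j=1$. Our first theorem allows it to be large for $j=1$ if it is small for $2\leq j\leq k-1$.

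\begin{theorem}\label{T:two}
For each integer $k\geq3$ there are positive constants $c$ and $f_0$ such that the following holds for all $n$ and all real $f\geq f_0$. Two $k$-graphs $F$ and $H$ of order $n$ pack if
\[\Delta_1(F)\Delta_1(H)\leq c\,n^{k-1}\log f\qquad\text{and}\qquad \Delta_j(F)\Delta_j(H)\leq \frac{n^{k-j}}{f}\quad\text{for } 2\leq j\leq k-1.\]
\end{theorem}

Packing many hypergraphs one at a time may create large codegrees in their union. Our second theorem avoids this by packing them all at once. It also applies to graphs.

\begin{theorem}\label{T:many}
For each integer $k\geq2$ there are positive constants $c$ and $f_0$ such that the following holds for all $n$ and all real $f\geq f_0$. Let $d_1\geq\cdots\geq d_k\geq1$, and let $F_1,\ldots,F_r$ be $k$-graphs of order $n$ with $\Delta_j(F_i)\leq d_j$ for all $i$ and $j$. Then $F_1,\ldots,F_r$ pack if
\[r\,d_1^2\leq c\,n^{k-1}\log f,\qquad d_2\leq\frac{d_1}{f},\qquad\text{and}\qquad d_j^2\leq\frac{n^{k-j}}{f}\quad\text{for } 1\leq j\leq k-1.\]
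\end{theorem}

Both theorems are instances of a result on permutations. A \emph{$g$-uniform conflict system} for a graph $G$ is a $g$-graph $\cC$ whose vertices are the edges of $G$ and whose edges, called \emph{conflicts}, are matchings of $G$. A matching of $G$ is \emph{$\cC$-free} if it contains no conflict.

\begin{theorem}\label{T:perm}
For each integer $g\geq3$ there are positive constants $c$ and $f_0$ such that the following holds for all $n$ and all real $f\geq f_0$. Let $G$ be a vertex-disjoint union of any finite number of copies of $K_{n,n}$, and let $\cC$ be a $g$-uniform conflict system for $G$ with
\[\Delta_1(\cC)\leq c\,n^{g-1}\log f\qquad\text{and}\qquad\Delta_j(\cC)\leq\frac{n^{g-j}}{f}\quad\text{for } 2\leq j\leq g-1.\]
Then $G$ has a $\cC$-free perfect matching.
\end{theorem}

The closest earlier result is a theorem of Delcourt and Postle \cite{DelPos}, on which our proof relies (see also \cite{GloJooKimKuhLic}). It has the same logarithmic gain when $f$ is a power of the degree of $G$. However, it needs room to spare on one side of $G$ and leaves vertices on that side uncovered, so it does not yield a bijection. Our main new step is a reduction that removes the need for this room at the cost of a constant factor. Hypotheses of a similar shape occur in the colouring theorem of Cooper and Mubayi \cite{CooMub}.

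Theorem~\ref{T:two} is best possible apart from the value of $c$. Two random $k$-graphs with edge probability $C(n^{1-k}\log n)^{1/2}$ typically satisfy its codegree hypotheses with $f=n^{1/2}$ and have $\Delta_1(F)\Delta_1(H)=O(n^{k-1}\log n)$, yet they typically do not pack if $C$ is large \cite{BolJanSco}. Corollaries~\ref{C:Steiner} and \ref{C:graphs} show that Theorem~\ref{T:many} is best possible in the same sense.

We now turn to designs. The first corollary matches Alon's construction when $k=2t-1$, a case that includes triple systems.

\begin{corollary}\label{C:Alon}
Let $t\geq2$ and $k=2t-1$. There is a constant $c>0$ such that, for all sufficiently large $n$, every partial $(n,k,t)_{\lambda_1}$-system packs with every partial $(n,k,t)_{\lambda_2}$-system whenever $\lambda_1\lambda_2\leq c\log n$.
\end{corollary}

Together with Alon's result for $k\leq2t-2$, the next corollary determines the order of the number of systems that can always be packed, for every choice of fixed parameters.

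\begin{corollary}\label{C:Steiner}
Let $k$, $t$ and $\lambda$ be fixed positive integers with $t\geq2$ and $k\geq2t-1$. The largest $r$ such that any $r$ partial $(n,k,t)_\lambda$-systems pack is $\Theta(n^{k-2t+1}\log n)$. For admissible $n$, the same is true if only complete $(n,k,t)$-Steiner systems are considered. In particular, for Steiner triple systems the answer is $\Theta(\log n)$.
\end{corollary}

For two graphs there is no logarithmic gain, as the example after \eqref{E:LS} shows. For many graphs there is one, with no restriction on triangles or cliques. Repeated use of the Sauer--Spencer theorem gives only $\Omega(n/D^2)$ in the following result.

\begin{corollary}\label{C:graphs}
Let $\epsilon>0$ be fixed and let $n^\epsilon\leq D\leq n^{1/2-\epsilon}$. The largest $r$ such that any $r$ graphs of order $n$ and maximum degree at most $D$ pack is $\Theta(n\log n/D^2)$.
\end{corollary}

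\section{Proof of Theorems~\ref{T:two}, \ref{T:many} and \ref{T:perm}}

We first find conflict-free matchings that cover one side of a bipartite graph in which the other side has room to spare. We then encode a perfect matching as a one-sided matching of this kind in an auxiliary graph. Our starting point is the following special case of the theorem of Delcourt and Postle.

\begin{lemma}[see {\cite[Theorem 1.16]{DelPos}}]\label{L:DP}
For each integer $g\geq3$ there are positive constants $\alpha$ and $D_0$ such that the following holds for each integer $D\geq D_0$. Let $G$ be a bipartite graph with parts $A$ and $B$, in which each vertex of $A$ has degree at least $2D$ and each vertex of $B$ has degree at most $D$. Let $\cC$ be a $g$-uniform conflict system for $G$ with $\Delta_1(\cC)\leq\alpha D^{g-1}\log D$ and $\Delta_j(\cC)\leq D^{g-j-1/3}$ for $2\leq j\leq g-1$. Then $G$ has a $\cC$-free matching that covers $A$.
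\end{lemma}

In the notation of \cite{DelPos}, this is the case $r=2$ and $\beta=\frac13$. The other hypotheses there concern the codegrees of $G$, which are at most $1$, and conflicts of size $2$, of which we have none.

Lemma~\ref{L:DP} requires the saving in the codegrees to be a power of $D$. We remove this requirement by repeated random halving, in the manner of \cite{AloKriSud,LohSud}. Two standard tools are needed.
\begin{itemize}
\item
The local lemma \cite[Corollary 5.1.2]{AloSpe}: if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ others, and $ep(d+1)\leq1$, then with positive probability none of them occurs.
\item
The bounded differences inequality \cite{McD}: if $Z$ is a function of independent random variables and changing the $i$th of them changes $Z$ by at most $c_i$, then each of the events $Z\geq\mathbb{E}Z+\tau$ and $Z\leq\mathbb{E}Z-\tau$ has probability at most $\exp(-2\tau^2/\sum_i c_i^2)$.
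\end{itemize}

\begin{lemma}\label{L:oneSided}
For each integer $g\geq3$ there are positive constants $c_1$ and $f_1$ such that the following holds for all real $m\geq f\geq f_1$. Let $G$ be a bipartite graph with parts $A$ and $B$, in which each vertex of $A$ has degree at least $4m$ and each vertex of $B$ has degree at most $m$. Let $\cC$ be a $g$-uniform conflict system for $G$ with $\Delta_1(\cC)\leq c_1m^{g-1}\log f$ and $\Delta_j(\cC)\leq m^{g-j}/f$ for $2\leq j\leq g-1$. Then $G$ has a $\cC$-free matching that covers $A$.
\end{lemma}

\begin{proof}
Let $\alpha$ be as in Lemma~\ref{L:DP}, let $c_1=\alpha/2$ and let $\mu=c_1\log f$. We take $f_1$ large in terms of $g$, so in particular $1\leq\mu\leq f$. Implied constants in this proof depend only on $g$. For real $x$ and $\theta$, define
\[D_1=\theta\mu x^{g-1},\qquad D_j=\theta x^{g-j}/f\quad\text{for } 2\leq j\leq g-1,\qquad D_g=1.\]
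Call a spanning subgraph $G'$ of $G$ \emph{$(x,\theta)$-tame} if
\begin{itemize}
\item[(T1)] in $G'$, each vertex of $A$ has degree at least $4x/\theta$ and each vertex of $B$ has degree at most $\theta x$; and
\item[(T2)] the system $\cC'$ of conflicts contained in $G'$ has $\Delta_j(\cC')\leq D_j$ for $1\leq j\leq g-1$.
\end{itemize}
By hypothesis, $G$ is $(m,1)$-tame.

Suppose that $G'$ is $(x,\theta)$-tame, where $x\geq f^2$ and $1\leq\theta\leq1.1$, and let $\epsilon=x^{-1/5}$. We claim that $G'$ has an $(x/2,(1+\epsilon)\theta)$-tame spanning subgraph. By deleting edges, we may assume that each vertex of $A$ has degree exactly $\lceil4x/\theta\rceil$ in $G'$. Retain each edge of $G'$ independently with probability $\frac12$. For each set $U$ of $j$ edges that lies in a conflict of $\cC'$, where $1\leq j\leq g-1$, let $Z_U$ be the number of conflicts $C\in\cC'$ such that $U\subseteq C$ and every edge of $C\setminus U$ is retained. The claim follows if none of these events occurs:
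\begin{itemize}
\item a given vertex of $A$ retains fewer than $2x/((1+\epsilon)\theta)$ edges;
\item a given vertex of $B$ retains more than $(1+\epsilon)\theta x/2$ edges;
\item $Z_U>(1+\epsilon)2^{j-g}D_j$ for a given $j$-set $U$.
\end{itemize}

An event of one of the first two kinds has probability $\exp(-\Omega(\epsilon^2x))$. For the third kind, note that $\mathbb{E}Z_U\leq2^{j-g}D_j$. For an edge $a\notin U$, let $c_a$ be the number of conflicts of $\cC'$ that contain $U\cup\{a\}$. Changing the outcome at $a$ changes $Z_U$ by at most $c_a$. We have $c_a\leq D_{j+1}$ and $\sum_ac_a\leq gD_j$, and hence $\sum_ac_a^2\leq gD_jD_{j+1}$. Also $D_j/D_{j+1}\geq x/f\geq x^{1/2}$ for $1\leq j\leq g-1$. By the bounded differences inequality, the event has probability at most
\[\exp\left(-\frac{2\epsilon^24^{j-g}D_j}{gD_{j+1}}\right)=\exp\bigl(-\Omega(x^{1/10})\bigr).\]
Since $\mu\leq x$, we have $D_j=O(x^g)$ for all $j$. So each event is determined by the outcomes at $O(x^g)$ edges, and each edge is relevant to at most $2+2^gD_1=O(x^g)$ events. Thus each event is mutually independent of all but $O(x^{2g})$ others. As $x\geq f_1$ is large, the local lemma proves the claim.

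Starting from $(x,\theta)=(m,1)$, apply the claim for as long as $x\geq f^2$. The values of $x$ at which it is applied halve at each step and are all at least $f^2$. Hence throughout the process
\[\theta\leq\exp\Bigl(f^{-2/5}\sum_{i\geq0}2^{-i/5}\Bigr)\leq\exp(8f^{-2/5})\leq1.1.\]
We finish with an $(x,\theta)$-tame subgraph $G'$ for which $f\leq x<f^2$. Let $D=\lceil1.1x\rceil$. In $G'$, the degrees in $A$ are at least $4x/1.1\geq2D$ and those in $B$ are at most $D$. Moreover,
\[\Delta_1(\cC')\leq1.1c_1x^{g-1}\log f\leq\alpha D^{g-1}\log D\qquad\text{and}\qquad\Delta_j(\cC')\leq1.1x^{g-j-1/2}\leq D^{g-j-1/3}\]
for $2\leq j\leq g-1$. Applying Lemma~\ref{L:DP} to $G'$ and $\cC'$ completes the proof.
\end{proof}

The encoding uses a graph of bounded degree that has a perfect matching however a certain set of optional vertices is chosen. Graphs of this kind were introduced by Montgomery \cite{Mon} for building absorbers. We need different part sizes from his, so we give a construction, beginning with a standard expander. We write $N_E(S)$ for the set of neighbours of a vertex set $S$ in a graph $E$.

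\begin{lemma}\label{L:expander}
For each $n\geq2$ there is a bipartite graph $E$ with two parts of size $n$ and maximum degree at most $120$ such that $|N_E(S)|\geq\min\{6|S|,0.9n\}$ for each subset $S$ of either part.
\end{lemma}

\begin{proof}
Let $E$ be the union of $120$ independent uniformly random perfect matchings between the parts. Let $1\leq s\leq n$, let $w=\min\{6s,\lfloor0.9n\rfloor\}$ and let $\rho=w/n$. If an $s$-set violates the conclusion, then its neighbourhood lies within some $w$-set. A random perfect matching maps a given $s$-set into a given $w$-set with probability at most $\rho^s$. Since $w\leq6s$ and $\rho\leq0.9$, the probability that some $s$-subset of a given part violates the conclusion is at most
\[\binom ns\binom nw\rho^{120s}\leq\Bigl(\frac{6e}{\rho}\Bigr)^s\Bigl(\frac e\rho\Bigr)^{6s}\rho^{120s}=\bigl(6e^7\rho^{113}\bigr)^s\leq5^{-s}.\]
The sum of these bounds over all $s$ and both parts is at most $\frac12$.
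\end{proof}

\begin{lemma}\label{L:template}
For each $n\geq2$ there is a bipartite graph $T$ of maximum degree at most $720$, with parts $X$ and $P\cup Q$ where $P\cap Q=\emptyset$, $|X|=n$, $|P|=\lceil n/5\rceil$ and $|Q|=5n$, that has the following property. For each $Q'\subseteq Q$ with $|Q'|=n-|P|$, there is a perfect matching in $T$ between $X$ and $P\cup Q'$.
\end{lemma}

\begin{proof}
Let $E$ be given by Lemma~\ref{L:expander}, with parts $X$ and $W$. We associate a nonempty set $W_z\subseteq W$ with each $z\in P\cup Q$ as follows. The sets $W_z$ with $z\in P$ partition $W$ into sets of size at most $5$. The sets $W_z$ with $z\in Q$ are the singletons of $W$, each taken five times. Thus each element of $W$ lies in exactly six of the sets $W_z$. Form $T$ by joining each $z$ to all of $N_E(W_z)$. Then $T$ has maximum degree at most $6\cdot120=720$.

Let $Q'$ be as in the statement and let $S\subseteq P\cup Q'$. By Hall's theorem, it is enough to show that $|N_T(S)|\geq|S|$. The union of the sets $W_z$ with $z\in S$ has at least $|S|/6$ elements, so $|N_T(S)|\geq\min\{|S|,0.9n\}$. We may therefore assume that $|S|>0.9n$, in which case $Z=X\setminus N_T(S)$ has at most $0.1n$ elements. Then $|N_E(Z)|\geq6|Z|$, so $Z$ has at least $|Z|$ neighbours in $P$. None of these is in $S$, and $|P\cup Q'|=n$. Hence $|S|\leq n-|Z|=|N_T(S)|$.
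\end{proof}

We can now describe the reduction. Let $X$ and $Y$ be the parts of a copy of $K_{n,n}$, and place the graph $T$ on $X$. Every element of $P$ chooses its own element of $Y$, and at the same time every element of $Y$ chooses its own element of $Q$. Both choices are made with room to spare. The elements of $Y$ that were not chosen by $P$ then fall back on their choices in $Q$, and $T$ turns the outcome into a bijection between $X$ and $Y$. Since $T$ has bounded degree, we can afford to forbid in advance every conflict that might arise.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:perm}}}]
Let $c_1$ and $f_1$ be as in Lemma~\ref{L:oneSided}, let $d=720$, let $c=\frac12c_1(4d)^{-g}$ and let $f_0=\max\{f_1^2,(4d)^{2g}\}$. We may assume that $\cC$ has a conflict. Then $1\leq\Delta_{g-1}(\cC)\leq n/f$, so $n\geq f$. Let $m=n/4$, and note that $m\geq f^{1/2}\geq f_1$ and $\lceil n/5\rceil\leq m$.

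We build a bipartite graph $G^*$ with parts $A$ and $B$ by doing the following for each component of $G$, using new vertices each time. Let $X$ and $Y$ be the parts of the component, and let $T$ be a graph with parts $X$ and $P\cup Q$ as in Lemma~\ref{L:template}. Let $Y^*=\{y^*:y\in Y\}$ be a copy of $Y$. Partition $Y$ into sets $Y_1,\ldots,Y_5$ of size at most $\lceil n/5\rceil$, and partition $Q$ into sets $Q_1,\ldots,Q_5$ of size $n$. Put $P\cup Y$ into $A$, put $Y^*\cup Q$ into $B$, and add the edges
\begin{itemize}
\item $py^*$ for all $p\in P$ and $y\in Y$; and
\item $yq$ for all $y\in Y_i$, $q\in Q_i$ and $i\in\{1,\ldots,5\}$.
\end{itemize}
In $G^*$, each vertex of $A$ has degree $n=4m$ and each vertex of $B$ has degree at most $\lceil n/5\rceil\leq m$.

Say that the edge $py^*$ of $G^*$ \emph{represents} the edge $xy$ of $G$ if $xp$ is an edge of $T$. Likewise, say that $yq$ \emph{represents} $xy$ if $xq$ is an edge of $T$. Each edge of $G^*$ represents at most $d$ edges of $G$, and each edge of $G$ is represented by at most $d$ edges of $G^*$. Let $\cC^*$ consist of the matchings $\{b_1,\ldots,b_g\}$ of size $g$ in $G^*$ for which there is a conflict $\{a_1,\ldots,a_g\}\in\cC$ such that $b_i$ represents $a_i$ for each $i$.

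To obtain a conflict of $\cC^*$ that contains given edges $b_1,\ldots,b_j$, we choose distinct edges $a_1,\ldots,a_j$ that they represent, then a conflict of $\cC$ that contains these, and then a representative of each of its other $g-j$ edges. Hence $\Delta_j(\cC^*)\leq d^j\,\Delta_j(\cC)\,d^{g-j}$. By the choice of $c$ and $f_0$, this gives
\[\Delta_1(\cC^*)\leq c_1m^{g-1}\log f^{1/2}\qquad\text{and}\qquad\Delta_j(\cC^*)\leq\frac{(4d)^gm^{g-j}}{f}\leq\frac{m^{g-j}}{f^{1/2}}\quad\text{for } 2\leq j\leq g-1.\]
So Lemma~\ref{L:oneSided}, with $f^{1/2}$ in place of $f$, yields a $\cC^*$-free matching $M^*$ of $G^*$ that covers $A$.

Consider a component of $G$, with the notation above. For $y\in Y$, let $\psi(y)=p$ if $M^*$ contains an edge $py^*$ with $p\in P$. Otherwise, let $\psi(y)$ be the vertex $q\in Q$ for which $yq\in M^*$. Since $M^*$ is a matching that covers $P\cup Y$, the map $\psi$ is a bijection from $Y$ to $P\cup Q'$ for some $Q'\subseteq Q$ of size $n-|P|$. Take a perfect matching of $T$ between $X$ and $P\cup Q'$, and pair each $y\in Y$ with the vertex $x\in X$ that is matched to $\psi(y)$. The edge $xy$ is then represented by the edge of $M^*$ that was used to define $\psi(y)$.

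Doing this in every component gives a perfect matching $M$ of $G$ whose edges are represented by distinct edges of $M^*$. If $M$ contained a conflict of $\cC$, then the corresponding edges of $M^*$ would form a conflict of $\cC^*$. Therefore $M$ is $\cC$-free.
\end{proof}

The two packing theorems follow by counting conflicts.

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:two}}}]
Let $G$ be the complete bipartite graph between the vertex sets of $F$ and $H$. Let $\cC$ consist of all perfect matchings between an edge of $F$ and an edge of $H$. A $\cC$-free perfect matching of $G$ gives a packing. To extend a matching of size $j$ to a conflict, we choose an edge of $F$, an edge of $H$ and a bijection between their remaining vertices. So $\Delta_j(\cC)\leq k!\,\Delta_j(F)\Delta_j(H)$. If $c$ is small and $f_0$ is large, then Theorem~\ref{T:perm} applies with $g=k$ and with $f^{1/2}$ in place of $f$.
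\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:many}}}]
Let $G$ have $r$ components, the $i$th being the complete bipartite graph between the vertex set of $F_i$ and a copy of $\{1,\ldots,n\}$. Let $g=2k$. Take any distinct $i$ and $i'$, any edge $B$ of $F_i$, any edge $B'$ of $F_{i'}$ and any $k$-subset $K$ of $\{1,\ldots,n\}$. We declare to be a conflict each union of a perfect matching between $B$ and $K$ in the $i$th component with a perfect matching between $B'$ and $K$ in the $i'$th component. A conflict-free perfect matching of $G$ gives a packing.

Let $U$ be a nonempty proper subset of a conflict, with $j$ edges in the $i$th component and $j'\leq j$ edges in another. To extend $U$ to a conflict, there are at most $d_j$ choices for $B$ and at most $n^{k-j}$ choices for the images of the remaining vertices of $B$. These determine $K$. Once $B'$ is chosen, there are at most $k!$ ways to match it to $K$.

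If $j'=0$, then there are at most $rnd_1$ choices for $i'$ and $B'$. So the number of conflicts that contain $U$ is at most
\[k!\,rd_1d_jn^{k+1-j}\leq k!\,c\,\frac{d_j}{d_1}\,n^{g-|U|}\log f,\]
and here $d_j/d_1\leq1/f$ if $|U|\geq2$. If $j'\geq1$, then $j'\leq k-1$ and there are at most $d_{j'}$ choices for $B'$. So the number of conflicts that contain $U$ is at most
\[k!\,d_jd_{j'}n^{k-j}\leq k!\,d_{j'}^2n^{k-j}\leq\frac{k!\,n^{g-|U|}}{f}.\]
If $c$ is small and $f_0$ is large, then Theorem~\ref{T:perm} applies with $f^{1/2}$ in place of $f$.
\end{proof}

\section{Proof of Corollaries~\ref{C:Alon}, \ref{C:Steiner} and \ref{C:graphs}}

Throughout this section $n$ is sufficiently large. The upper bounds are first moment arguments in the spirit of \cite{Alo}. For complete systems we use the following consequence of the existence theorems for designs \cite{GloKuhLoOst,Kee}, applied to the $t$-sets that a partial system leaves uncovered.

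\begin{lemma}[see \cite{GloKuhLoOst,Kee}]\label{L:complete}
For all $k>t\geq2$ there is a constant $\eta>0$ such that, for all sufficiently large admissible $n$, each partial $(n,k,t)$-Steiner system $R$ with $\Delta_{t-1}(R)\leq\eta n$ is contained in a complete $(n,k,t)$-Steiner system.
\end{lemma}

\begin{proof}[\textbf{\textup{Proof of Corollary~\ref{C:Alon}}}]
Let $F$ and $H$ be the two systems. Since $k=2t-1$, it follows from \eqref{E:design} that
\[\Delta_1(F)\Delta_1(H)\leq\lambda_1\lambda_2n^{k-1}\qquad\text{and}\qquad\Delta_j(F)\Delta_j(H)\leq\lambda_1\lambda_2n^{k-j-1}\quad\text{for } 2\leq j\leq k-1.\]
So Theorem~\ref{T:two} applies with $f=n^{1/2}$ if $c$ is small enough.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Corollary~\ref{C:Steiner}}}]
We begin with the lower bound. Suppose that $k=2t-1$. The union of fewer than $r$ packed systems is a partial $(n,k,t)_{r\lambda}$-system. So, by Corollary~\ref{C:Alon}, we can pack $r$ systems one at a time if $r\lambda^2\leq c\log n$. Now suppose that $k\geq2t$, and let $d_j=\lambda n^{\max\{t-j,0\}}$. Then $d_2=d_1/n$ and $d_j^2\leq\lambda^2n^{k-j-1}$ for $1\leq j\leq k-1$. So Theorem~\ref{T:many} applies with $f=n^{1/2}$ whenever $r\lambda^2\leq\frac12cn^{k-2t+1}\log n$.

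For the upper bound we may take $\lambda=1$. Let $b=\binom kt$ and $N=\binom nk$. Let $S$ be a maximal partial $(n,k,t)$-Steiner system, chosen to be complete if $n$ is admissible, and let $M$ be its number of blocks. Every $k$-set shares a $t$-set with some block of $S$, so $Mb\binom{n-t}{k-t}\geq N$ and hence $M\geq\binom nt/b^2$. Let $s=\lfloor\gamma n^t\rfloor$, where the constant $\gamma>0$ is small enough that $bs\leq M/2$. Form a random partial Steiner system $R$ by sampling $s$ independent uniformly random $k$-sets in turn, and keeping each one that shares no $t$-set with a set already kept.

Let $\cE$ be a union of $r$ copies of $S$ on the vertex set of $R$, no two of which share a block. Then $|\cE|=rM$ and $\Delta_t(\cE)\leq r$. At each step of the construction of $R$, at most $bsr\leq rM/2$ members of $\cE$ share a $t$-set with a set already kept. Thus, whatever happened earlier, the step adds a member of $\cE$ to $R$ with probability at least $rM/(2N)$. It follows that $R$ is disjoint from $\cE$ with probability at most $\exp(-srM/(2N))$.

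Let $R_1,\ldots,R_r$ be independent copies of $R$, where
\[r=\Bigl\lceil\frac{6Nn\log n}{sM}\Bigr\rceil=O(n^{k-2t+1}\log n).\]
Taking a union bound over the choices of the $2r$ bijections, we see that $R_1,\ldots,R_r$ and $r$ copies of $S$ pack with probability at most
\[(n!)^{2r}\exp\Bigl(-\frac{sr^2M}{2N}\Bigr)\leq\exp(-rn\log n)=o(1).\]
This proves the upper bound for partial systems.

Finally, let $n$ be admissible and let $\eta$ be as in Lemma~\ref{L:complete}. The number of sampled $k$-sets that contain a given $(t-1)$-set is binomially distributed, with mean $s\binom k{t-1}/\binom n{t-1}$. This mean is at most $\eta n/2$ if $\gamma$ is small enough. By the Chernoff bound, with probability $1-o(1)$ we have $\Delta_{t-1}(R_i)\leq\eta n$ for every $i$. We can then extend each $R_i$ to a complete system. This gives $2r$ complete systems that do not pack.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Corollary~\ref{C:graphs}}}]
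The lower bound is Theorem~\ref{T:many} with $k=2$, $d_1=D$, $d_2=1$ and $f=n^\epsilon$. For the upper bound, let $r=\lceil17n\log n/D^2\rceil$. Take $r$ copies of a graph with maximum degree at most $D$ and at least $Dn/4$ edges, together with $r$ independent random graphs with edge probability $D/(2n)$. By the Chernoff bound, with probability $1-o(1)$ all the random graphs have maximum degree at most $D$. In a packing, each random graph must avoid the at least $rDn/4$ edges of the fixed graphs. So the $2r$ graphs pack with probability at most $(n!)^{2r}\exp(-r^2D^2/8)=o(1)$.
\end{proof}

\section{Conclusion}

Theorem~\ref{T:two} makes no use of the structure of either hypergraph, so it also applies to the first two problems listed in the introduction. Both concern $C_\ell$, which satisfies $\Delta_j(C_\ell)\leq(2\ell)^{k-j}$. Let $a$ be a small positive constant.
\begin{itemize}
\item
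Let $H$ be a partial $(n,k,t)_\lambda$-system with fixed $\lambda$, and let $\ell=\lfloor a(n^{k-t}\log n)^{1/(k-1)}\rfloor$. By \eqref{E:design}, we have $\Delta_1(C_\ell)\Delta_1(H)\leq\lambda(2a)^{k-1}n^{k-1}\log n$, while $\Delta_j(C_\ell)\Delta_j(H)/n^{k-j}=O(\ell^{-1}\log n+\ell/n)$ for $2\leq j\leq k-1$. So, for large $n$, the theorem applies with $f=n^{1/(2k)}$ and gives a cyclically $\ell$-good sequencing.
\item
If $\ell$ is large and $\Delta_{k-1}(H)\leq an\ell^{1-k}\log\ell$, then $\Delta_j(H)\leq an^{k-j}\ell^{1-k}\log\ell$ for $1 \leq j \leq k-1$, and the theorem applies with $f=\ell^{1/2}$. Thus the complement of $H$ contains $C_\ell$, which is a power of a tight Hamilton cycle. The corresponding result of \cite{DelHenLesPos}, for clique factors and large $n$, has $(\log\ell)^{1-1/(k-1)}$ in place of $\log\ell$.
\end{itemize}

One part of Teirlinck's question remains open. For $k\geq2t$ and unbounded $\lambda_1$ or $\lambda_2$, Theorem~\ref{T:two} matches Alon's construction only under the additional assumption that $\Delta_j(F)\Delta_j(H)\leq n^{k-j-\epsilon}$ for $2t-1\leq j\leq k-1$ and some fixed $\epsilon>0$. We expect that the codegree hypothesis of Theorem~\ref{T:two} is needed only for $j=2$, which would remove this assumption, but we have not proved this. Our method also gives no useful information about the constants. It would be interesting to know whether the number of Steiner triple systems of order $n$ that can always be packed is $(\kappa+o(1))\log n$ for some constant $\kappa$.

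\end{document}
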